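\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\WQ}{WQ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Orthogonal discriminants in non-principal $2$-blocks}
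\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
Let $\B$ be a real non-principal $2$-block of an arbitrary finite group. We show that the type, $O^+$ or $O^-$, of a quadratic module in $\B$ over a given finite field depends only on its dimension. Self-dual simple modules of positive height have type $O^+$. For height zero the type is given by an explicit formula in the coefficients of the block idempotent. This also determines the dyadic square classes of the discriminants of all ordinary irreducible orthogonal characters outside the principal $2$-block.

\section{Introduction}

Over a finite field there are two orthogonal groups in each even dimension, and the Frobenius--Schur indicator does not say which of them contains a given orthogonal representation. The missing invariant is the orthogonal discriminant of Nebe and Parker \cite{NP2}. It has been computed for many simple groups \cite{BNP} and for several series of groups of Lie type \cite{BN,HN,Hoyer}.

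Let $G$ be a finite group and $K$ a finite field of characteristic $2$. A \emph{quadratic $KG$-module} $(V,Q)$ is a $KG$-module with a $G$-invariant quadratic form whose polarization is non-degenerate. Its discriminant is the Arf invariant $\A(V,Q)\in\F_2$, which is $0$ for type $O^+$ and $1$ for type $O^-$. In \cite{NP1} Nebe and Parker determine the Witt group $\WQ(K,G)$ of these modules. The orthogonal simple modules are among their generators, but the values of the homomorphism $\A:\WQ(K,G)\to\F_2$ on them remain to be found for each group separately.

We determine these values for all finite groups and all blocks other than the principal one. Self-dual absolutely simple modules lie in \emph{real} blocks, those whose idempotent is fixed by $g\mapsto g^{-1}$. Write $g_{2'}$ for the $2'$-part of $g\in G$. Let $X\subseteq G$ contain exactly one element of each pair $\{g,g^{-1}\}$ of non-identity elements of odd order. The Klein four-group counts as a dihedral group.

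\begin{theorem}\label{main}
Let $\B$ be a real non-principal $2$-block of $G$ with defect group $D$ and block idempotent $b=\sum_g b_g\,g\in\overline{\F}_2G$. Let $K_0$ be the field generated by the $b_g$ and put
\[
\theta(\B):=\Tr_{K_0/\F_2}\Big(\sum_{g\in X}b_g+\sum_{\{g,h\}\subseteq X,\ g\neq h}b_g\,b_h\,b_{(gh^{-1})_{2'}}\Big)\in\F_2 .
\]
\begin{itemize}
\item[(a)] If $K\supseteq K_0$ is finite and $(V,Q)$ is a quadratic $KG$-module in $\B$, then
\[
\A(V,Q)\equiv\theta(\B)\cdot[K:K_0]\cdot\frac{\dim_KV}{|G:D|_2}\pmod 2 .
\]
\item[(b)] We have $\theta(\B)=0$ unless $D$ contains a normal subgroup $N$ of some Sylow $2$-subgroup $P$ of $G$ such that $P/N$ is cyclic or dihedral. In particular $\theta(\B)=0$ if $|G:D|_2>2\exp(P)$.
\end{itemize}
\end{theorem}

Every self-dual simple module in $\B$ is orthogonal \cite[Proposition 2.4]{SW}. By (a), an absolutely simple one of positive height has type $O^+$. One of height zero has type $O^-$ over $K$ exactly when $\theta(\B)=1$ and $[K:K_0]$ is odd.

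For an ordinary irreducible character $\chi$ of indicator $+$ outside the principal $2$-block, the results of \cite{NP2} show that the dyadic primes are unramified in $\Q(\chi)(\sqrt{\disc\chi})/\Q(\chi)$. Corollary \ref{ordinary} decides which of them split. If $\chi$ has positive height, then all of them do. Corollary \ref{symmetric} gives the type of every simple module of a symmetric group outside the principal $2$-block.

The restriction to non-principal blocks is necessary (Remark \ref{limits}). Parker's conjecture that discriminants have even valuation at dyadic primes concerns the principal block, and we do not address it.

For the proof we first express $\A$ in terms of traces. Induction from hyperelementary subgroups, in the manner of \cite{Dress}, then replaces $V$ by a module whose restriction to $P$ is a permutation module. Section \ref{perm} shows that only orbits on which $P$ induces a cyclic or dihedral group can contribute to $\A$. If $\dim V/|G:D|_2$ is even, then Section \ref{heights} excludes all of these except the regular dihedral orbits, and Section \ref{dihedral} shows that those contribute nothing. This last step uses the Gorenstein--Walter theorem. No other part of the classification of finite simple groups is needed. We use standard block theory as in \cite{Navarro}.

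\section{The Arf invariant outside the principal block}

Throughout, $K$ is a finite field of characteristic $2$ with algebraic closure $k$, and $T_K:=\Tr_{K/\F_2}$. So $\ker(T_K)=\{a^2+a\mid a\in K\}$. Modules are finite-dimensional right modules.

\subsection{Quadratic spaces}

Let $(V,Q)$ be a quadratic space of dimension $2m$ over $K$ with non-degenerate polarization $\beta$. If $(e_i,f_i)_{i=1}^m$ is a symplectic basis, then
\[
\A(V,Q)=T_K\Big(\sum_iQ(e_i)Q(f_i)\Big).
\]
This invariant is additive, vanishes on hyperbolic spaces, and is unchanged by restriction of scalars along a field trace (see \cite[Section 3]{NP2}).

Let $\cO$ be the unramified extension of $\mathbb{Z}_2$ with residue field $K$. By Hensel's lemma, $1+4\delta$ with $\delta\in\cO$ is a square if and only if $T_K(\overline{\delta})=0$. The same holds in ramified extensions of $\mathbb{Z}_2$ with residue field $K$.

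\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Let $\Gamma$ be a symmetric matrix over $\cO$ with even diagonal such that $x\mapsto\frac12x\Gamma x^{t}$ reduces to $Q$. Then $\A(V,Q)=0$ if and only if $(-1)^m\det\Gamma$ is a square.
\item[(b)] Let $W\le V\otimes k$ be totally singular of dimension $m$ and let $\sigma$ be the Frobenius automorphism of $k/K$. Then $\A(V,Q)\equiv\dim W/(W\cap W^\sigma)\pmod 2$.
\item[(c)] For $w\in V$ we have $\A(V,Q+\beta(w,\cdot)^2)=\A(V,Q)+T_K(Q(w))$.
\end{itemize}
\end{lemma}

\begin{proof}
The maximal totally singular subspaces of $V\otimes k$ form two families, and two of them lie in the same family if and only if their intersection has even codimension in each. So the parity in (b) does not depend on $W$. All three statements now reduce to planes, where they are immediate.
\end{proof}

Let $y^\circ$ denote the adjoint of $y\in\End_K(V)$ and put $\pi(y):=\sum_i\beta(e_iy,f_iy)$. Then $\pi$ is a quadratic form on $\End_K(V)$ with
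\begin{equation}\label{pi}
\pi(y+z)=\pi(y)+\pi(z)+\tr(yz^\circ),\qquad\pi(g)=m\ \text{ for isometries }g .
\end{equation}
Moreover $\pi(y^\circ)=\pi(y)$, because both sides have the same polarization and vanish on maps of rank one. The next lemma is a variant of the formula for the discriminant of a quadratic pair in \cite[\S7]{KMRT}.

\begin{lemma}\label{ell}
If $\ell\in\End_K(V)$ satisfies $Q(v)=\beta(v\ell,v)$ for all $v$, then $\tr(\ell)=m$ and $\A(V,Q)=T_K(\pi(\ell))$.
\end{lemma}

\begin{proof}
One such map is given by $e_i\ell_0=e_i+Q(e_i)f_i$ and $f_i\ell_0=Q(f_i)e_i$, and the assertions hold for it. The bilinear form $\beta(v(\ell-\ell_0),w)$ is alternating, so $\ell=\ell_0+y+y^\circ$ for some $y$. Hence $\tr(\ell)=\tr(\ell_0)$. As $\ell_0+\ell_0^\circ=1$, equation \eqref{pi} gives $\pi(\ell)=\pi(\ell_0)+\tr(y)+\tr(y)^2$.
\end{proof}

\subsection{A trace formula}

We also write $^\circ$ for the involution of a group ring with $g^\circ=g^{-1}$. For a $KG$-module $V$ let $\tau_V:kG\to k$ be the trace function of $V\otimes k$. It satisfies $\tau_V(g)=\tau_V(g_{2'})$. The trace functions of the simple $kG$-modules are linearly independent. So $\tau_V$ records the composition multiplicities of $V\otimes k$ modulo $2$.

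Let $c=c^\circ=\sum c_gg$ be a central idempotent of $KG$ with augmentation $0$. By Osima's theorem $c$ is supported on elements of odd order. Pairing $g$ with $g^{-1}$ in the augmentation shows that $c_1=0$. Therefore
\[
c=\ell+\ell^\circ,\qquad\text{where }\ \ell:=\sum_{g\in X}c_gg .
\]

\begin{proposition}\label{trace}
Let $V=Vc$ be a $KG$-module with a non-degenerate invariant symmetric bilinear form $\beta$. Then $\beta$ is the polarization of a unique $G$-invariant quadratic form $Q$, and
\[
\A(V,Q)=T_K\Big(\tau_V(\ell)\sum_{g\in X}c_g^2+\sum_{\{g,h\}\subseteq X,\ g\ne h}c_gc_h\,\tau_V(gh^{-1})\Big).
\]
\end{proposition}

\begin{proof}
The form $Q(v):=\beta(v\ell,v)$ has polarization $\beta$. Since $\beta(vg,v)=\beta(vg^{-1},v)$, it does not depend on the choice of $X$, and so it is $G$-invariant. The difference of two invariant forms with polarization $\beta$ is additive and invariant. It therefore vanishes on $VI$, where $I$ is the augmentation ideal, and $VI\supseteq Vc=V$. The formula follows from Lemma \ref{ell} and \eqref{pi}.
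\end{proof}

We may take for $c$ the sum of all non-principal block idempotents. So if $V$ has no component in the principal block, then $\A(V):=\A(V,Q)$ depends only on $\tau_V$. For such modules $V,M,Y$, with $V$ and $M$ quadratic, the hyperbolic form on $Y\oplus Y^\vee$ shows that
\begin{equation}\label{compare}
\tau_V=\tau_M+\tau_Y+\tau_{Y^\vee}\quad\Longrightarrow\quad\A(V)=\A(M).
\end{equation}

\section{Heights and centralizers}\label{heights}

In this section $\B$, $b$, $D$ and $K_0$ are as in Theorem \ref{main}, and $\omega:Z(kG)\to k$ is the central character of $\B$. The dimension of a module $V$ in $\B$ is divisible by $|G:D|_2$. We put
\[
\h(V):=\frac{\dim V}{|G:D|_2}\bmod 2\ \in\F_2 .
\]
The following observation is well known.

\begin{lemma}\label{realclass}
There is a real conjugacy class $\mathcal{C}\neq\{1\}$ of elements of odd order such that $\omega(\sum_{g\in\mathcal{C}}g)\neq0$ and $b_g\ne0$ for $g\in\mathcal{C}$. The group $D$ centralizes an element of $\mathcal{C}$.
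\end{lemma}

\begin{proof}
Expand $1=\omega(b)$ as a sum over classes. The contributions of a non-real class and of its inverse cancel, and $b_1=0$. This yields $\mathcal{C}$. The last assertion is Brauer's min-max theorem.
\end{proof}

\begin{lemma}\label{relative}
Let $V$ be a module in $\B$ and let $y\in kG$ commute with $D$. Then $\tau_V(y)=\h(V)\,\omega(\Tr_D^G(y))$, where $\Tr_D^G$ is the relative trace.
\end{lemma}

\begin{proof}
Lift $y$ to an element $\hat y$ commuting with $D$ in the group ring over a suitable $2$-adic valuation ring. Every ordinary irreducible character $\chi$ of $\B$, with central character $\omega_\chi$, satisfies
\[
\chi(\hat y)=\frac{\chi(1)}{|G:D|}\,\omega_\chi(\Tr_D^G(\hat y)).
\]
This proves the lemma for the reductions of the $\chi$. These generate the Grothendieck group of $\B$.
\end{proof}

The multiplicities in the next proof also appear in Gow and Murray's count of Brauer characters of height zero \cite{GM}.

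\begin{lemma}\label{test}
There is a quadratic $K_0G$-module $V_\B$ in $\B$ with $\h(V_\B)=1$ and $\A(V_\B)=\theta(\B)$.
\end{lemma}

\begin{proof}
For an irreducible Brauer character $\varphi$ of $\B$ let $\Phi_\varphi$ be the corresponding projective character. The Brauer character $\sum_\varphi(\Phi_\varphi(1)/|G|_2)\,\varphi$ is real and is fixed by the Galois group of $k/K_0$. So it is afforded by a self-dual semisimple $K_0G$-module $V_\B$. Self-dual simple modules carry non-degenerate invariant symmetric forms \cite[Theorem 4.1]{NP1}. Hence $V_\B$ is quadratic by Proposition \ref{trace}.

For $g$ of odd order, $b_g$ is the reduction of $|G|^{-1}\sum_\varphi\Phi_\varphi(1)\varphi(g^{-1})$. Thus $\tau_{V_\B}(g)=b_{g_{2'}}$ for all $g\in G$. Now Proposition \ref{trace} with $c=b$ gives $\A(V_\B)=\theta(\B)$, since $T_{K_0}(a^4)=T_{K_0}(a)$. Finally let $g\in\mathcal{C}$ be centralized by $D$. Then $\tau_{V_\B}(g)=b_g\neq0$, and so $\h(V_\B)=1$ by Lemma \ref{relative}.
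\end{proof}

For a $2$-subgroup $R$ let $\Br_R:(kG)^R\to kC_G(R)$ be the Brauer homomorphism. Non-trivial $R$-orbits have even length, so
\begin{equation}\label{brauer}
\tau_V(y)=\tau_V(\Br_R(y))\quad\text{for all }y\in(kG)^R.
\end{equation}
A \emph{Brauer pair} of $\B$ is a pair $(R,e)$, where $e$ is a block idempotent of $kC_G(R)$ with $\Br_R(b)e=e$. One writes $(R,e)\trianglelefteq(R',e')$ if $R\trianglelefteq R'$, the group $R'$ fixes $e$, and $\Br_{R'}(e)e'=e'$. By \cite{AB}, every Brauer pair of $\B$ is joined to a maximal one by a chain of such normal inclusions. The maximal pairs are those whose first component is a defect group, and they are all conjugate.

\begin{proposition}\label{pairs}
Let $(R,e)$ be a Brauer pair of $\B$ such that $kC_G(R)e$ has only one simple module $W$. Then, for every $kG$-module $V$ in $\B$, the multiplicity of $W$ as a composition factor of $V|_{C_G(R)}$ is congruent to $\h(V)$ modulo $2$.
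\end{proposition}

\begin{proof}
We claim that for every Brauer pair $(R,e)$ of $\B$ there is $a_e\in kC_G(R)e$ with $\tau_V(a_e)=\h(V)$ for all $V$ in $\B$.

Write $b=\Tr_D^G(a)$ with $a\in(kGb)^D$. By Lemma \ref{relative} and \eqref{brauer},
\[
\h(V)=\tau_V(a)=\sum_{e'}\tau_V(\Br_D(a)e'),
\]
where $(D,e')$ runs through the Brauer pairs of $\B$ with first component $D$. If $(R,e)$ is maximal, we conjugate each $\Br_D(a)e'$ into $kC_G(R)e$ and let $a_e$ be the sum. Next suppose that $(R,e)\trianglelefteq(R',e')$ and that $a_{e'}$ has been found. Then $a_e:=a_{e'}e$ commutes with $R'$ and $\Br_{R'}(a_e)=a_{e'}$. So the claim follows from \eqref{brauer} by downward induction.

Under the hypothesis of the proposition we get $\h(V)=[V:W]\,\tau_W(a_e)$ in $k$. The module $V_\B\otimes k$ shows that $\tau_W(a_e)=1$.
\end{proof}

Recall that a group is \emph{$2$-nilpotent} if it has a normal $2$-complement.

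\begin{corollary}\label{vanish}
Let $V$ be a module in $\B$ with $\h(V)=0$. If $R$ is a $2$-subgroup of $G$ with $2$-nilpotent centralizer, then $\tau_V$ vanishes on $C_G(R)$.
\end{corollary}

\begin{proof}
For $x\in C_G(R)$ we have $\tau_V(x)=\tau_V(xb)=\tau_V(x\Br_R(b))$. Every $2$-block of a $2$-nilpotent group has just one simple module. So by Proposition \ref{pairs} all composition factors of the $kC_G(R)$-module $(V\otimes k)\Br_R(b)$ have even multiplicity.
\end{proof}

\section{Quadratic permutation modules of $2$-groups}\label{perm}

In this section $P$ is a finite $2$-group with Frattini subgroup $\Phi$.

\begin{definition}
A subgroup $R\le P$ is called \emph{polygonal} if the permutation group induced by $P$ on $R\backslash P$ is cyclic or dihedral.
\end{definition}

\begin{theorem}\label{orbits}
Suppose that $R\le P$ is not polygonal and that $\Omega$ is a disjoint union of copies of $R\backslash P$. Then every non-degenerate $P$-invariant quadratic form $Q$ on $K\Omega$ has Arf invariant $0$.
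\end{theorem}

\begin{proof}
Lift $Q$ to a $P$-invariant symmetric matrix $\Gamma\in\cO^{\Omega\times\Omega}$ as in Lemma \ref{basic}(a). Subgroups of index at most $2$ are polygonal, so $4$ divides $|\Omega|$. We have to show that the unit $\det\Gamma$ is a square.

\smallskip
\emph{Step 1: Reduction to the fixed space of $\Phi$.} Here we use skew elements as in \cite{Nebe}. Let $U$ be the orthogonal complement of $(\Q\Omega)^\Phi$ in $\Q\Omega$ for the standard inner product. The simple components of $\R P$ that act non-trivially on $U\otimes\R$ are complex or quaternionic matrix rings, or real matrix rings of even degree. On each of them $^\circ$ is conjugate transposition in a suitable basis, so each contains an invertible skew element. By density there is $y=-y^\circ\in\Q P$ that acts invertibly on $U$.

The self-adjoint operator $\Gamma$ commutes with $y$. So $y$ and $y\Gamma$ define two non-degenerate alternating forms on $U\otimes\cO[\frac12]$. Their determinants are squares, and hence so is the determinant of $\Gamma$ on this space.

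\smallskip
\emph{Step 2: The determinant on the fixed space.} Put $E:=P/R\Phi$. This group is elementary abelian of order $2^\rho$ with $\rho\ge1$. In the $i$-th orbit choose a point $\omega_i$ with stabilizer $R$, and let $F_i(e)$ be the set of all $\omega_ix$ with $x\in P$ mapping to $e\in E$. Define matrices $\Gamma_e$ and $\Gamma(\lambda)$ by
\[
(\Gamma_e)_{ij}:=\sum_{\alpha\in F_j(e)}\Gamma_{\omega_i,\alpha},\qquad
\Gamma(\lambda):=\sum_{e\in E}\lambda(e)\Gamma_e\quad\text{for }\lambda\in\Hom(E,\pm1).
\]
The number $|R\Phi:R|\,(\Gamma_e)_{ij}$ is the sum of the entries of $\Gamma$ over $F_i(1)\times F_j(e)$. As $e^2=1$, it follows that $\Gamma_e$ is symmetric. The matrix $\Gamma(\lambda)$ describes $\Gamma$ on the $\lambda$-eigenspace of $P$ in $\cO\Omega$, so it is invertible over $\cO$. It remains to show that $\Delta:=\prod_\lambda\det\Gamma(\lambda)$ is a square.

Each $F_i(e)$ is a union of $R$-orbits, called suborbits. The suborbit of $\omega_ix$ is paired with that of $\omega_ix^{-1}$. Paired suborbits lie in the same $F_i(e)$ and have the same length, and $\Gamma_{\omega_i,\alpha}$ takes the same constant value on both. We will also use that $\tr(SS')=0$ over $K$ whenever $S$ is symmetric and $S'$ is alternating.

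\smallskip
\emph{Step 3: The case $\rho=1$.} Let $E=\{1,e\}$. Then $P=\langle R,x\rangle$ for every $x$ mapping to $e$.

A suborbit of length $1$ in $F_i(e)$ would give such an $x$ in $N_P(R)$. Then $R\trianglelefteq P$ and $P/R$ is cyclic, which is excluded. So $\Gamma_e=2S$ for a symmetric matrix $S$ over $\cO$.

A self-paired suborbit of length $2$ in $F_i(e)$ would define a $P$-invariant $2$-regular graph on $R\backslash P$. This graph is connected because $P=\langle R,x\rangle$. So it is a cycle and $R$ is polygonal, which is again excluded. Hence the diagonal of $\Gamma_e$ is divisible by $4$, and $S$ is alternating modulo $2$. We obtain
\[
\Delta=\det\Gamma(1)\,\det(\Gamma(1)-4S)\equiv\det\Gamma(1)^2\,\big(1+4\tr(\Gamma(1)^{-1}S)\big)\equiv\det\Gamma(1)^2\pmod 8 .
\]

\smallskip
\emph{Step 4: The case $\rho\ge2$.} Fix distinct non-trivial characters $\mu,\nu$ of $E$. For a given $\lambda$ let $S_1,S_2,S_3$ be the sums of the $\lambda(e)\Gamma_e$ over those $e$ for which $(\mu(e),\nu(e))$ is $(-1,1)$, $(1,-1)$, $(-1,-1)$, respectively. With $Y_i:=\Gamma(\lambda)^{-1}S_i$ we have
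\begin{align*}
\Gamma(\lambda\mu)&=\Gamma(\lambda)(1-2Y_1-2Y_3),\\
\Gamma(\lambda\nu)&=\Gamma(\lambda)(1-2Y_2-2Y_3),\\
\Gamma(\lambda\mu\nu)&=\Gamma(\lambda)(1-2Y_1-2Y_2).
\end{align*}
Moreover
\[
(1-2Y_1-2Y_3)(1-2Y_2-2Y_3)=1-2Y_1-2Y_2+4Z,
\]
where $Z:=(Y_1+Y_3)(Y_2+Y_3)-Y_3$. So the coset $\lambda\langle\mu,\nu\rangle$ contributes a square times $1+4\tr Z$ to $\Delta$. Modulo $2$ the matrix $Z$ does not depend on $\lambda$. If $\rho\geq3$, then the number of cosets is even and $\Delta$ is a square.

Let $\rho=2$. Then $S_1,S_2,S_3$ are, up to sign, the three matrices $\Gamma_e$ with $e\ne1$. If $\Gamma_e$ is not alternating modulo $2$, then some $F_i(e)$ contains a self-paired suborbit of length $1$. This means that $e$ is the image of some $s\in N_P(R)$ with $s^2\in R$. If this happened for two different $e\neq1$, with elements $s$ and $s'$, then $P=\langle R,s,s'\rangle$, so $R\trianglelefteq P$ and $P/R$ would be dihedral. Hence at least two of the $S_i$ are alternating modulo $2$. As $\Gamma(\lambda)^{-1}S_i\Gamma(\lambda)^{-1}$ is symmetric, $\tr(Y_iY_j)$ is even for all $i\neq j$. Therefore $\tr Z\equiv(\tr Y_3)^2+\tr Y_3\pmod 2$, and $1+4\tr Z$ is a square.
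\end{proof}

\begin{lemma}\label{free}
If $|P|\ge4$, then the Arf invariant of a free quadratic $KP$-module is determined by the polarization.
\end{lemma}

\begin{proof}
Two invariant forms $Q,Q'$ with polarization $\beta$ differ by $\beta(w,\cdot)^2$ for a $P$-fixed vector $w$. As the module is free, $w=\sum_{x\in P}vx$ for some $v$. Then
\[
Q(w)=|P|\,Q(v)+\sum_{\{x,x'\}}\beta(vx,vx').
\]
The orbits of $P$ on its $2$-element subsets have length $|P|$ or $|P|/2$, which is even. So $Q(w)=0$ and Lemma \ref{basic}(c) applies.
\end{proof}

\section{Groups with dihedral Sylow $2$-subgroups}\label{dihedral}

We first show that Corollary \ref{vanish} applies to most polygonal subgroups.

\begin{lemma}\label{nilpotent}
Let $P$ be a Sylow $2$-subgroup of $G$ and let $N\le R\le P$, where $N\trianglelefteq P$. Suppose that $P/N$ is cyclic, or that $P/N$ is dihedral and $R\neq N$. Then $C_G(R)$ is $2$-nilpotent.
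\end{lemma}

\begin{proof}
The group $C_G(R)$ maps to $H:=N_G(N)/N$, and the kernel is a central $2$-subgroup. So it is enough to show that the image is $2$-nilpotent. Now $P/N$ is a Sylow $2$-subgroup of $H$. If it is cyclic, then $H$ is $2$-nilpotent.

Otherwise the image lies in $C_H(t)$ for an involution $t\in R/N$. The only $2$-subgroups of $H$ with a non-trivial automorphism of odd order are four-groups. Every four-group in $C_H(t)$ contains $t$, since $H$ has no elementary abelian subgroup of order $8$. So $C_H(t)$ induces no automorphism of order $3$ on it. By Frobenius' normal complement theorem $C_H(t)$ is $2$-nilpotent.
\end{proof}

For the remaining polygonal subgroups we need the theorem of Gorenstein and Walter \cite{GW}. Let $L$ have dihedral Sylow $2$-subgroups and let $O$ be its largest normal subgroup of odd order. The theorem states that $L/O$ is a $2$-group, or $A_7$, or a group between $\PSL_2(q)$ and $\PGaL_2(q)$ for some odd $q$.

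\begin{proposition}\label{projective}
Let $L$ have dihedral Sylow $2$-subgroups and let $Y$ be a projective quadratic $KL$-module with no component in the principal block. Suppose that every projective simple $kL$-module has even multiplicity in $Y\otimes k$. Then $\A(Y)=0$.
\end{proposition}

\begin{proof}
We have $Y=Y^O\perp[Y,O]$. Let $U$ be a simple $kO$-module and $I$ its inertia group in $L$. If $|I|$ is even, then the $U$-isotypic component of $Y\otimes k$ has even dimension, being a projective $kI$-module, whereas $\dim U$ is odd. If $|I|$ is odd, then all simple $kL$-modules over $U$ are induced from $I$ and hence projective. In both cases $U$ has even multiplicity in $Y\otimes k$. Applying \eqref{compare} to the group $O$ gives $\A([Y,O])=0$. So we may assume that $O=1$.

Let $f\in kL$ be a sum of non-real block idempotents, one from each pair $\{e,e^\circ\}$. Then $f+f^\circ\in\F_2L$, and $Y':=Y(f+f^\circ)$ is an orthogonal summand of $Y$. The polarization vanishes on the submodule $W:=(Y\otimes k)f$ of $Y'\otimes k$, which has half the dimension. So does the quadratic form, since $Q(v)=\beta(v\ell,v)$. The quotient $W/(W\cap W^\sigma)$ is a sum of block components of $Y\otimes k$. These are projective and so have even dimension. By Lemma \ref{basic}(b) we get $\A(Y')=0$. We may therefore assume that $Y\otimes k$ involves only real non-principal blocks.

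If $L$ is a $2$-group, then $Y=0$.

The group $A_7$ has one non-principal $2$-block. Its simple modules are defined over $\F_2$. They are a dual pair of dimension $4$ and a module of dimension $6$. As $Y$ is self-dual and $8$ divides $\dim Y$, the last one has even multiplicity in $Y$. So $\A(Y)=0$ by \eqref{compare}.

Now let $\PSL_2(q)\le L\le\PGaL_2(q)$. An involution of $\PGaL_2(q)$ outside $\PGL_2(q)$ is conjugate to a field automorphism, so it centralizes a four-group of $\PSL_2(q)$. As $L$ has no elementary abelian subgroup of order $8$, all its involutions lie in $\PGL_2(q)$.

By Lemma \ref{realclass}, a defect group $D_0$ of a real non-principal block of $L$ centralizes a real element $g\neq1$ of odd order. Since $L/\PSL_2(q)$ is abelian, $g$ lies in $\PSL_2(q)$. Its centralizer in $\PGL_2(q)$ is cyclic or of odd order. So $D_0$ contains no four-group and is therefore cyclic. The block thus has a single simple module, with Cartan invariant $|D_0|$. This module has even multiplicity in $Y\otimes k$, by projectivity if $D_0\neq1$ and by assumption if $D_0=1$. Hence $\tau_Y=0$ and $\A(Y)=0$.
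\end{proof}

\section{The Arf invariant on a block}

We now prove Theorem \ref{main}. After restricting scalars we may assume that $K=K_0$. Let $P$ be a Sylow $2$-subgroup of $G$.

\begin{proposition}\label{replace}
For every quadratic $KG$-module $V$ in $\B$ there is a quadratic $KG$-module $M$ in $\B$ with the following properties.
\begin{itemize}
\item[(a)] $\A(M)=\A(V)$ and $\h(M)=\h(V)$.
\item[(b)] $M|_P$ is an orthogonal sum of modules $M_R$, $R\in\mathcal{R}$. Here $\mathcal{R}$ is a set of subgroups of $P$, no two conjugate in $P$, and $M_R\neq0$ is a direct sum of copies of $K[R\backslash P]$.
\item[(c)] Each $R\in\mathcal{R}$ is conjugate in $G$ to a subgroup of $D$.
\item[(d)] If $\h(V)=0$, then no $R\in\mathcal{R}$ has a $2$-nilpotent centralizer in $G$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_r$ represent the conjugacy classes of cyclic subgroups of odd order in $G$. Put $H_i:=Z_iS_i$, where $S_i$ is a Sylow $2$-subgroup of $N_G(Z_i)$. A generator of $Z_j$ has no fixed point on $H_i\backslash G$ unless $Z_j$ is conjugate to a subgroup of $Z_i$. For $j=i$ it has $|N_G(Z_i):H_i|$ fixed points, an odd number. By triangularity there is a set $J$ of indices such that every element of odd order has an odd number of fixed points on $\bigsqcup_{i\in J}H_i\backslash G$. Tensoring with this permutation module does not change $\tau_V$. Evaluating at the elements $gb$, we get
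\[
\tau_V=\sum_{i\in J}\sum_U[V|_{H_i}:U]\,\tau_{U^Gb},
\]
where $U$ runs through the simple $KH_i$-modules and $U^G$ is the induced module.

Let $M$ be the direct sum of the $U^Gb$ over those pairs $(i,U)$ for which $U$ is self-dual and $[V|_{H_i}:U]$ is odd. Such a $U$ has a non-degenerate invariant symmetric form. So has $U^G$, and so has its orthogonal summand $U^Gb$. Thus $M$ is quadratic by Proposition \ref{trace}. The other terms with odd multiplicity occur in dual pairs, so $\tau_V=\tau_M+\tau_Y+\tau_{Y^\vee}$ for a module $Y$ in $\B$. By Lemma \ref{relative}, $\h$ depends only on the trace function. Together with \eqref{compare} this gives (a).

Fix one of the pairs $(i,U)$ used for $M$ and write $H_i=H=ZS$. For $\lambda\in\Hom(Z,k^\times)$ let $S_\lambda$ be its stabilizer in $S$ and $m_\lambda$ its multiplicity in $(V\otimes k)|_Z$. Extend $\lambda$ trivially to $ZS_\lambda$. By Clifford theory the simple $kH$-modules are the induced modules $\lambda^H$. As $K$ is finite, $U\otimes k$ is the sum of the distinct Galois conjugates of one $\lambda^H$. So $m_\lambda=[V|_H:U]$ is odd.

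All Galois conjugates of $\lambda^H$ are direct summands of $k[S_\lambda\backslash H]$. The transitive permutation modules of $P$ are absolutely indecomposable. By the Krull--Schmidt and Noether--Deuring theorems, $(U^Gb)|_P$ is therefore a permutation module whose point stabilizers are conjugate in $G$ to subgroups of $S_\lambda$.

The modules $K[R\backslash P]$ are self-dual, and they are non-isomorphic for non-conjugate $R$. So in any decomposition of $M|_P$ the sum of all summands of one isomorphism type is non-degenerate. Splitting off these sums in turn gives (b). Since $M$ is relatively $D$-projective and $K[R\backslash P]$ has vertex $R$, we also have (c).

For (d) it suffices to show that $C_G(S_\lambda)$ is not $2$-nilpotent. Suppose that it is. Then $\tau_V$ vanishes on $Z_0:=C_Z(S_\lambda)$ by Corollary \ref{vanish}. In the sum $\tau_V|_{Z_0}=\sum_\mu m_\mu\,\mu|_{Z_0}$ the non-trivial $S_\lambda$-orbits of characters contribute $0$. The characters fixed by $S_\lambda$ have distinct restrictions to $Z_0$, because $Z=Z_0\times[Z,S_\lambda]$. By linear independence $m_\lambda$ is even, a contradiction.
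\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) Apply Proposition \ref{replace} to $V_\B$. If $\theta(\B)=1$, then $\A(M_R)=1$ for some $R\in\mathcal{R}$. By Theorem \ref{orbits} this $R$ is polygonal. The kernel of the action of $P$ on $R\backslash P$ has cyclic or dihedral quotient and lies in a conjugate of $D$. This quotient has order at most $2\exp(P)$.

\smallskip
(a) It is enough to show that $\h(V)=0$ implies $\A(V)=0$. Indeed, if $\h(V)=1$, we can apply this to $V\perp V_\B$ and use Lemma \ref{test}.

So let $\h(V)=0$ and let $M$ be as in Proposition \ref{replace}. We show that $\A(M_R)=0$ for each $R\in\mathcal{R}$. By Theorem \ref{orbits} we may assume that $R$ is polygonal. By Proposition \ref{replace}(d) and Lemma \ref{nilpotent}, $R$ is normal in $P$, the quotient $P/R$ is dihedral, and no member of $\mathcal{R}$ contains $R$ properly.

Put $C:=C_G(R)$ and $L:=PC/R$. Then $P/R$ is a Sylow $2$-subgroup of $L$. Consider the Brauer quotient (see \cite{Broue})
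\[
Y:=M^R\Big/\sum_{R'<R}\Tr_{R'}^R(M^{R'}).
\]
It is a $KL$-module, and the polarization of $M$ induces an invariant symmetric form on it. The Brauer quotient of a permutation module has the $R$-fixed points as a basis. So the natural map $M_R\to Y$ is an isomorphism of $KP$-modules that preserves the bilinear forms. In particular $Y$ is a projective $KL$-module and its form is non-degenerate.

The idempotent $\Br_R(b)$ acts as the identity on $Y$ and has augmentation $0$. So $Y|_C$ has no component in the principal block of $C$. Since $CR/R$ is normal in $L$, the module $Y$ has no component in the principal block of $L$. By Proposition \ref{trace} it is a quadratic $KL$-module, and Lemma \ref{free} for $P/R$ gives
\[
\A(M_R)=\A(Y).
\]

It remains to check the last hypothesis of Proposition \ref{projective}. Let $\widetilde W$ be a projective simple $kL$-module occurring in $Y\otimes k$, and let $W$ be a simple submodule of its restriction to $CR/R$. As $CR/R$ has $2$-power index in $L$, the module $\widetilde W$ is the only simple $kL$-module over $W$, and it contains $W$ exactly once. So $[Y\otimes k:\widetilde W]=[Y\otimes k:W]$. Moreover $W$ is projective for $CR/R\cong C/Z(R)$, and $Z(R)$ is a central $2$-subgroup of $C$. Hence $W$ is the only simple module in its block $e$ of $C$. As $W$ occurs in $Y\otimes k$, the pair $(R,e)$ is a Brauer pair of $\B$.

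If $x\in C$ has odd order, then the eigenspaces of $x$ on $M\otimes k$ are permutation modules for $R$. Their dimensions are congruent modulo $2$ to those of their Brauer quotients. So $\tau_Y$ and $\tau_M$ agree on $C$. Now Proposition \ref{pairs} yields
\[
[Y\otimes k:W]\equiv[M\otimes k:W]\equiv\h(M)=0\pmod2 .
\]
Thus $\A(Y)=0$ by Proposition \ref{projective}.
\end{proof}

\section{Ordinary characters and symmetric groups}

Let $\chi$ be an ordinary irreducible character of indicator $+$ and degree $2m$, afforded by a representation $\varrho$, and put $F:=\Q(\chi)$. By \cite{Nebe}, its orthogonal discriminant is
\[
\disc\chi=(-1)^m\det\varrho(y)\cdot(F^\times)^2
\]
for any $y=-y^\circ\in\Q G$ such that $\varrho(y)$ is invertible. This holds whatever the Schur index of $\chi$ is.

\begin{corollary}\label{ordinary}
Suppose that $\chi$ is not in the principal $2$-block. Let $\mathfrak{p}$ be a dyadic prime of $F$ with residue field $K$, and let $\B$ be the block that contains the reduction of $\chi$ modulo $\mathfrak{p}$. Then $\disc\chi$ is a non-square in the completion $F_\mathfrak{p}$ if and only if $\chi$ has height zero, $\theta(\B)=1$, and $[K:K_0]$ is odd.

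In particular, if $\chi$ is rational and has positive height, then the squarefree integer in $\disc\chi$ is congruent to $1$ modulo $8$.
\end{corollary}

\begin{proof}
The block $\B$ is real, $K_0\subseteq K$, and the reduction of $\chi$ is afforded by a semisimple quadratic $KG$-module $(V,Q)$. Take $\mathcal{C}$ as in Lemma \ref{realclass} and put $X_0:=X\cap\mathcal{C}$ and $x:=\sum_{g\in X_0}g$. Then $\varrho(x+x^\circ)$ is a scalar $u\in F$, which is a unit at $\mathfrak{p}$.

The matrices $\ell:=\varrho(x)/u$ and $\ell':=\varrho(x^\circ)/u$ have $\mathfrak{p}$-integral eigenvalues. They satisfy $\ell+\ell'=1$, $\tr(\ell)=m$ and $\tr(\ell\ell')=2\delta$, where
\[
\delta:=u^{-2}\Big(m|X_0|+\sum_{\{g,h\}\subseteq X_0,\ g\ne h}\chi(gh^{-1})\Big).
\]
So $\tr(\ell^2)=m-2\delta$, and the second elementary symmetric function of the eigenvalues of $\ell$ is $\binom m2+\delta$. With $y=x-x^\circ$ we see that $\disc\chi$ is represented by
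\[
(-1)^m\det(1-2\ell)\equiv(-1)^m\Big(1-2m+4\binom m2+4\delta\Big)\equiv1+4\delta\pmod8 .
\]
This is a square in $F_\mathfrak{p}$ if and only if $T_K(\overline\delta)=0$.

On the other hand $x+x^\circ$ acts on $V$ as the scalar $\overline u$. As in the proof of Proposition \ref{trace} we get $Q(v)=\overline u^{\,-1}\beta(vx,v)$. Lemma \ref{ell} and \eqref{pi} show that $\A(V)=T_K(\overline\delta)$. Now apply Theorem \ref{main}.
\end{proof}

All simple $\F_2S_n$-modules are self-dual and absolutely simple. Their dimensions are not known in general. However, Kiyota, Okuyama and Wada \cite{KOW} proved that each $2$-block of $S_n$ has exactly one simple module of height zero (see also \cite{Murray}).

\begin{corollary}\label{symmetric}
A simple $\F_2S_n$-module outside the principal block has type $O^-$ if and only if $n\equiv\pm3\pmod8$ and it is the natural module $D^{(n-1,1)}$.
\end{corollary}

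\begin{proof}
The $2$-core of a non-principal block $\B$ has size $s=3$ or $s\geq6$, and $D$ is a Sylow $2$-subgroup of $S_{n-s}$.

Let $s\ge6$ and let $N\le D$ be normal in a Sylow $2$-subgroup $P$. The set $\Lambda$ of fixed points of $N$ is a union of $P$-orbits, and $|\Lambda|\ge6$. So $P/N$ maps onto a Sylow $2$-subgroup of the symmetric group on $\Lambda$, which contains an elementary abelian group of order $8$. Hence $\theta(\B)=0$ by Theorem \ref{main}(b).

If $s=3$, then $n$ is odd and $|S_n:D|_2=(n-1)_2$. So the unique simple module of height zero is $D^{(n-1,1)}$, of dimension $n-1$. All others have type $O^+$ by Theorem \ref{main}(a). The module $D^{(n-1,1)}$ is the reduction of the root lattice $A_{n-1}$, which has determinant $n$. By Lemma \ref{basic}(a) it has type $O^-$ exactly for $n\equiv\pm3\pmod 8$.
\end{proof}

\begin{remark}\label{limits}
\begin{itemize}
\item[(a)] In the principal block, positive height does not imply type $O^+$. The $10$-dimensional module $D^{(11,1)}$ of $S_{12}$ is orthogonal and lies in the principal block. It restricts to the natural module of $S_{11}$, so it has type $O^-$.
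\item[(b)] By Theorem \ref{main}(b), a projective simple module can have type $O^-$ in a real block only if $P$ is cyclic or dihedral. This occurs for the Steinberg modules of $\PSL_2(2)$, $\PSL_2(4)$ and $\PSL_3(2)$ over $\F_2$, where $P$ has order $2$, $4$ and $8$.
\item[(c)] The Brauer correspondence does not preserve $\theta$. The group $\PSL_2(19)$ has two blocks of defect one, each with $K_0=\F_4$ and a simple module of dimension $18$. On a subgroup of order $19$ this module is the sum of two non-isomorphic dual simple modules, so $\theta=0$. The Brauer correspondents are blocks of the dihedral group of order $20$. Their simple modules are quadratic planes over $\F_4$ with an isometry of order $5$, so they have $\theta=1$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} Jonathan Alperin, Michel Brou\'e, Local methods in block theory. Ann. of Math. (2) {\bf 110} (1979) 143--157.

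\bibitem{BN} Oliver Braun, Gabriele Nebe, The orthogonal character table of $\mathrm{SL}_2(q)$. J. Algebra {\bf 486} (2017) 64--79.

\bibitem{BNP} Thomas Breuer, Gabriele Nebe, Richard Parker, An atlas of orthogonal representations. In: \emph{The Computer Algebra System OSCAR}, Springer, 243--270.

\bibitem{Broue} Michel Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism. Proc. Amer. Math. Soc. {\bf 93} (1985) 401--408.

\bibitem{Dress} Andreas Dress, Induction and structure theorems for orthogonal representations of finite groups. Ann. of Math. (2) {\bf 102} (1975) 291--325.

\bibitem{GW} Daniel Gorenstein, John Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I--III. J. Algebra {\bf 2} (1965) 85--151, 218--270, 354--393.

\bibitem{GM} Rod Gow, John Murray, Self-dual modules in characteristic two and normal subgroups. J. Algebra {\bf 570} (2021) 119--139.

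\bibitem{Hoyer} Linda Hoyer, Orthogonal determinants of $\mathrm{GL}_n(q)$. arXiv:2412.10797.

\bibitem{HN} Linda Hoyer, Gabriele Nebe, Orthogonal determinants of $\mathrm{SL}_3(q)$ and $\mathrm{SU}_3(q)$. arXiv:2308.09577.

\bibitem{KOW} Masao Kiyota, Tetsuro Okuyama, Tomoyuki Wada, The heights of irreducible Brauer characters in $2$-blocks of the symmetric groups. J. Algebra {\bf 368} (2012) 329--344.

\bibitem{KMRT} Max-Albert Knus, Alexander Merkurjev, Markus Rost, Jean-Pierre Tignol, \emph{The Book of Involutions.} AMS Colloquium Publications {\bf 44} (1998).

\bibitem{Murray} John Murray, On a result of Kiyota, Okuyama and Wada. arXiv:1206.5706.

\bibitem{Navarro} Gabriel Navarro, \emph{Characters and Blocks of Finite Groups.} LMS Lecture Note Series {\bf 250}, Cambridge University Press (1998).

\bibitem{Nebe} Gabriele Nebe, Orthogonal determinants of characters. Arch. Math. {\bf 119} (2022) 19--26.

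\bibitem{NP1} Gabriele Nebe, Richard Parker, Equivariant quadratic forms in characteristic 2. arXiv preprint (2022).

\bibitem{NP2} Gabriele Nebe, Richard Parker, Orthogonal stability. arXiv:2203.03202.

\bibitem{SW} Peter Sin, Wolfgang Willems, $G$-invariant quadratic forms. J. Reine Angew. Math. {\bf 420} (1991) 45--59.

\end{thebibliography}
\end{document}
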